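\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\FSO}{\mathsf{FSO}}
\newcommand{\PosDet}{\mathsf{PosDet}}
\newcommand{\Suc}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title[A Short Completeness Proof for Infinite Trees]
{A Short Completeness Proof for the Functional (Monadic) Second-Order Theory of Infinite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the completeness theorem of Das and Riba for
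Monadic Second-Order Logic ($\MSO$) on infinite trees and for its functional
extension $\FSO$. The axioms are those of the tree structure, induction,
comprehension and positional determinacy of parity games.

We reduce formulae to a normal form which asserts the existence of a labeling
with no branch accepted by a given B\"uchi word automaton. The argument needs
neither alternating automata nor the Simulation Theorem, and it assumes neither
Siefkes' completeness theorem for $\omega$-words nor McNaughton's Theorem. The
one result it takes from the literature is the positional determinacy of parity
games on finite graphs.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper gives a short proof that the axioms of Das and Riba~\cite{DR20} for
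Monadic Second-Order Logic ($\MSO$) on infinite trees are complete. Their Main
Theorem~\cite[Theorem~8.1]{DR20} concerns $\FSO$, an extension of $\MSO$ with
hereditarily finite sets and finitely labeled trees. It says that $\FSO$,
together with a scheme $\PosDet$ of positional determinacy, proves or refutes
every closed formula. The corresponding result for $\MSO$ follows, and so does
Rabin's decidability theorem~\cite{Rab69}.

Complete axiomatizations were known earlier for $\omega$-words~\cite{Sie70},
for classes of ordinals~\cite{BS73} and for weak $\MSO$ on the binary
tree~\cite{Sie78}. Model-theoretic completeness proofs exist for finite
trees~\cite{GC12} and for $\omega$-words~\cite{Rib12}. For full $\MSO$ on
infinite trees, the only proof we know of is that of~\cite{DR20}, which
corrects~\cite{DR15}. It develops a theory of games inside $\FSO$, translates
formulae to alternating tree automata, and formalizes the Simulation Theorem in
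order to handle quantifiers. Siefkes' completeness theorem~\cite{Sie70} is used
there to import two results on words, those of McNaughton~\cite{McN66} and of
B\"uchi and Landweber~\cite{BL69}.

We keep the overall plan of~\cite{DR20}, which is to bring a closed formula to
a normal form and then to solve a finite game. Three changes remove most of the
work.
\begin{enumerate}
\item Our normal form is ``there is a labeling none of whose branches is
accepted by $\B$'', for a B\"uchi automaton $\B$ on words. Closure under
conjunction and existential quantification is immediate. Only negation needs
an argument, and no tree automata are introduced.
\item We represent a branch by a labeling of the whole tree with directions.
Plays can then be defined node by node. The axiom $\PosDet$ has its own notion
of play, but we only have to check that our plays are instances of it. No
structure theory of arbitrary plays is required.
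\item We use a determinization of word automata whose correctness follows from
induction, recursion and the finite pigeonhole principle. It can be verified
from the axioms in about a page, so nothing has to be imported from the theory
of $\omega$-words.
\end{enumerate}
The same argument applies to $\FSO$ and to $\MSO$, so the mutual
interpretability of the two theories is not needed either.

The underlying constructions on automata are known. Complementation by means
of a game goes back to Gurevich and Harrington~\cite{GH82}. We follow the
version in Thomas' survey~\cite{Tho97}, where a positional strategy is written
on the tree and checked along each branch. Conditions of the form ``no branch
is accepted by $\B$'' are the universal co-B\"uchi conditions used
in~\cite{KV05}. The determinization combines the semi-determinization of
Courcoubetis and Yannakakis~\cite{CY95}, a breakpoint construction in the style
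of~\cite{MH84}, with the ordering of runs of Esparza, K\v{r}et\'insk\'y, Raskin
and Sickert~\cite{EKRS17}. Our contribution is to show that these constructions
have short correctness proofs in the monadic theory, and that together they
yield its completeness.

\subsection*{Outline.}
We recall the axioms in~\S\ref{sec:prelim}. Branches are treated
in~\S\ref{sec:branches}, automata and the normal form in~\S\ref{sec:aut}, and
negation in~\S\ref{sec:games}. The Main Theorem is stated and proved
in~\S\ref{sec:compl}. The proof of the Determinization Theorem is postponed
to~\S\ref{sec:det}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries: The Theories $\MSO$ and $\FSO$}
\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This Section recalls the axioms of~\cite{DR20} that we use, and isolates a
fragment common to both theories. Throughout, $D$ is an arbitrary non-empty
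(hereditarily) finite set of directions.

\subsection{Languages and Axioms}

Both theories are based on classical logic with equality. They have a sort of
\emph{nodes}, with a root $\eps$, successor functions $\Suc_d$ for $d\in D$,
and a relation $<$. The \emph{Tree Axioms} say that $<$ is irreflexive and
transitive, that each $\Suc_d$ is injective, and that
\[
\eps\le x,\qquad
\Suc_d(x)\ne\Suc_e(x)\quad(d\ne e),\qquad
x<\Suc_d(y)\leftrightarrow x\le y\quad(d\in D).
\]
Both theories have \emph{Induction} for all formulae: a property which holds at
$\eps$ and passes from each $x$ to each $\Suc_d(x)$ holds everywhere.

The theory $\MSO$ has in addition variables for sets of nodes, with full
comprehension.

The theory $\FSO$ has instead function variables $F,G,\dots$ and terms
$K,L,\dots$ for hereditarily finite (HF) sets. These terms are built from
variables, a constant for each HF-set, and symbols for certain functions on
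HF-sets. The new atoms are $K=L$, $K\in L$, $K\subseteq L$ and $F(t)=K$. The
new quantifiers are $(\exists k\in K)$, $(\exists k\subseteq K)$ and
$(\exists F:K)$, where $F:K$ means $(\forall x)(\exists k\in K)\,F(x)=k$.
Besides the usual rules for bounded quantifiers, there is a rule substituting
$F(t)$ for an HF-variable when the result is well formed. Of the remaining
axioms we need the following two schemes.
\begin{itemize}
\item[(H)] Every true closed formula that speaks only of HF-sets.
\item[(C)] $(\forall x)(\exists k\in K)\,\varphi(x,k)\ \to\
(\exists F:K)(\forall x)(\exists k\in K)\,\big(F(x)=k\wedge\varphi(x,k)\big)$.
\end{itemize}

\begin{rem}
Two points in the reading of~\cite{DR20} should be made explicit.

First, Figure~3 there prints the last Tree Axiom with $\bigvee_d x<\Suc_d(y)$
on the left. It must be read for each $d$ separately, as above, which is also
how it is used there. Otherwise the theorem fails: on the binary tree, the
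relation ``$y\in x0^+$ or $x=\eps\ne y$'' satisfies the printed axioms for
$x<y$ but not $(\forall x)\,x<\Suc_1(x)$, and $\PosDet$ does not mention~$<$.

Second, we count (H) among the axioms on HF-sets, as announced
in~\cite[\S3.4.4]{DR20} and as done explicitly in~\cite[\S8.5]{DR20}. It has to
cover the function symbols that receive the default value $\emptyset$ there,
since otherwise nothing would decide an equation $g=\emptyset$.
\end{rem}

\subsection{Labelings and Basic Formulae}

An \emph{alphabet} is a non-empty HF-set, and a \emph{labeling} over an
alphabet $\Sigma$ is an $F:\Sigma$. In $\MSO$ we read it as a partition
$(X_a)_{a\in\Sigma}$ of the nodes. A formula is \emph{basic} if it is built
from atoms $t=u$, $t<u$ and $F(t)=a$ by connectives and by quantifiers over
nodes and labelings, where each $F$ has a fixed alphabet and $a$ is one of its
letters. Both theories prove the following principle.
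\begin{itemize}
\item[(L)] A labeling has exactly one value at each node. If
$(\forall x)\bigvee_{a\in\Sigma}\varphi_a(x)$, then there is $F:\Sigma$ such
that $F(x)=a$ implies $\varphi_a(x)$, for all $x$ and $a$.
\end{itemize}
In $\MSO$, use comprehension to give $x$ the first $a$ such that
$\varphi_a(x)$. In $\FSO$, the existence of $F$ is (C). Values are unique
because substitution in the theorem $k=a\wedge k=b\to a=b$ gives
$F(x)=a\wedge F(x)=b\to a=b$. By (L), we may identify sets with labelings over
$\{0,1\}$, and a tuple of labelings with one labeling over the product
alphabet.

\begin{lem}\label{lem:basic}
In either theory, each closed formula is provably equivalent to a closed basic
formula.
\end{lem}

\begin{proof}
In $\MSO$, replace each set by the partition it induces. In $\FSO$, work from
the outermost symbol inwards, so that every HF-term is closed when it is
reached. By (H), such a term equals a constant and may be replaced by it, and
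atoms between such terms are decided. If $K$ has value
$\{a_1,\dots,a_r\}$, then (H) gives $a_i\in K$ and
$(\forall k\in K)\bigvee_i k=a_i$. Hence $(\exists k\in K)\varphi(k)$ is
equivalent to $\bigvee_i\varphi(a_i)$, and $(\exists k\subseteq K)$ is removed
in the same way. Finally, $(\exists F:\emptyset)\varphi$ is refutable, and so
is $F(t)=a$ when $a$ is outside the alphabet of $F$.
\end{proof}

\subsection{The Axiom of Positional Determinacy}
\label{sec:posdet}

Let $P,O$ be disjoint alphabets and let $n\in\mathbb N$. A \emph{position} is a
pair $(x,k)$ of a node and some $k\in P\cup O$. It belongs to \emph{Proponent}
if $k\in P$ and to \emph{Opponent} otherwise. A \emph{game} gives each position
a color in $\{0,\dots,n\}$ and a non-empty set of outgoing edges. Edges have
the form $(x,k)\to(x,\ell)$ or $(x,\ell)\to(\Suc_d(x),k)$, with $k\in P$ and
$\ell\in O$. A \emph{strategy} for a player restricts the game by keeping
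exactly one edge out of each of that player's positions. Games, strategies and
sets of positions are all labelings.

Write $u\to^*v$ if $u$ belongs to every set of positions that contains $v$ and
is closed under $\to$-predecessors. Write $u\to^+v$ if moreover $u\ne v$. A
\emph{play from $v_0$} is a set $U\ni v_0$ of positions such that every
$u\in U$ satisfies $v_0\to^*u$ and has a $\to$-successor in $U$, and such that
distinct elements of $U$ are $\to^+$-comparable. It satisfies the \emph{parity
condition} if, for some even $m\le n$,
\[
(\forall u\in U)(\exists v\in U)\big(u\to^+v\wedge\mathrm{color}(v)=m\big)
\ \wedge\
(\exists u\in U)(\forall v\in U)\big(u\to^+v\Rightarrow\mathrm{color}(v)\ge m\big).
\]
The instance of $\PosDet$ for $P,O,n$ says the following of every game and
every $v_0$: either Proponent has a strategy all of whose plays from $v_0$
satisfy the parity condition, or Opponent has a strategy none of whose plays
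from $v_0$ does~\cite[\S5.6]{DR20}. We only use instances where $P,O,n$ are
constants. Written as basic formulae, these are also the determinacy axioms
that~\cite{DR20} adds to $\MSO$.

\begin{conv}
From now on, $\vdash$ denotes provability in either $\FSO+\PosDet$ or
$\MSO+\PosDet$. All statements about nodes and labelings are proved inside the
theory, from the Tree Axioms, Induction, (L) and $\PosDet$. Alphabets and
automata are fixed outside the theory, so that quantifiers over letters,
states, sets of states and colors are finite conjunctions or disjunctions.
\emph{Definable} means definable by basic formulae with parameters.
\end{conv}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recursion and Branches}
\label{sec:branches}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We collect here the facts about the tree that we shall use. The Tree Axioms
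give $x<\Suc_d(x)$. Also, $\Suc_d(x)=\Suc_e(y)$ implies $x\le y\le x$, and
hence $x=y$ and $d=e$.

\begin{lem}[Recursion]\label{lem:rec}
Let $Q$ be an alphabet, and let $f(x,q,d)\in Q$ be a definable function of a
node $x$, of $q\in Q$ and of $d\in D$. For every node $z$ and every $q_0\in Q$
there is $\rho:Q$ such that
\[
\rho(z)=q_0\qquad\text{and}\qquad
\rho(\Suc_d(x))=f(x,\rho(x),d)\quad\text{for all $x\ge z$ and $d\in D$.}
\]
For $y\ge z$ the value $\rho(y)$ is unique, and hence definable from
$z$, $q_0$ and $y$.
\end{lem}

\begin{proof}
Call $\rho$ \emph{correct up to $y$} if $\rho(z)=q_0$ and the equation holds
whenever $z\le x$ and $\Suc_d(x)\le y$. We show by Induction that, for
$y\ge z$, such labelings exist and all agree at $y$. This is clear if $y=z$.
Otherwise $y=\Suc_d(x)$ with $x\ge z$. A labeling correct up to $y$ is correct
up to $x$, so its value at $y$ is forced. Conversely, a labeling correct up to
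$x$ becomes correct up to $y$ once we give it that value at $y$. The required
$\rho$ is obtained from (L) by assigning to each $y\ge z$ the common value.
\end{proof}

\begin{defi}[Branches]
A \emph{branch} is a labeling $\pi:D$. Given $\pi$, we write $x^+$ for
$\Suc_{\pi(x)}(x)$. We say that $x$ \emph{lies on} $\pi$, and write $x\in\pi$,
if $y^+\le x$ for all $y<x$.
\end{defi}

\begin{lem}\label{lem:branch}
\hfill
\begin{enumerate}
\item We have $\eps\in\pi$, and $\Suc_d(x)\in\pi$ if and only if $x\in\pi$ and
$d=\pi(x)$.
\item The nodes on $\pi$ form a downward closed, linearly ordered set.
\item Every node lies on some branch.
\end{enumerate}
\end{lem}

\begin{proof}
(1) No node is below $\eps$, and the nodes below $\Suc_d(x)$ are the $y\le x$.
For $y<x$, the condition $y^+\le\Suc_d(x)$ is equivalent to $y^+\le x$. For
$y=x$ it is equivalent to $d=\pi(x)$.

(2) We show by Induction that if $x\in\pi$, then every $y\le x$ lies on $\pi$
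and every $y\in\pi$ is comparable with $x$. This is clear for $\eps$. It passes
from $x$ to $x^+$, because $y<x^+$ means $y\le x$, and because $x<y\in\pi$
implies $x^+\le y$.

(3) Use Induction. If $x\in\pi$, change the value of $\pi$ at $x$ to $d$. Then
$\Suc_d(x)$ lies on the new branch.
\end{proof}

By (1), we may use induction and recursion along $\pi$, with step
$x\mapsto x^+$, starting from any node of $\pi$. A property holds
\emph{eventually} on $\pi$ if it holds at all nodes of $\pi$ above some node of
$\pi$. It holds \emph{infinitely often} if its negation does not hold
eventually. By (2), finitely many nodes of $\pi$ have a maximum, which gives
the following pigeonhole principle.
\begin{itemize}
\item[(P)] If each of finitely many properties holds eventually on $\pi$, then
so does their conjunction. In particular, a labeling eventually takes only
values that it takes infinitely often on $\pi$.
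\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Word Automata on Branches}
\label{sec:aut}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our automata take as input a labeling $F:\Sigma$ and a branch $\pi$. At a node
$x\in\pi$ they read the letter $(F(x),\pi(x))$.

\begin{defi}[Automata]
\hfill
\begin{enumerate}
\item A \emph{B\"uchi automaton} $\B=(Z,I,\Delta,Z_f)$ over $\Sigma$ has a
finite non-empty set $Z$ of states, subsets $I$ and $Z_f$ of initial and
accepting states, and transitions
$\Delta\subseteq Z\times(\Sigma\times D)\times Z$. A \emph{run} on $(F,\pi)$ is
a labeling $\rho:Z$ such that $\rho(\eps)\in I$ and
$\big(\rho(x),(F(x),\pi(x)),\rho(x^+)\big)\in\Delta$ for all $x\in\pi$. The
formula $\B(F,\pi)$ says that some run is in $Z_f$ infinitely often on $\pi$.

\item A (deterministic) \emph{parity automaton} $\A=(Q,q_0,\delta,c)$ over
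$\Sigma$ has a finite set $Q$ of states, an initial state $q_0$, and maps
$\delta:Q\times\Sigma\times D\to Q$ and $c:Q\to\{0,\dots,n\}$. Its \emph{run}
on $F$ is the labeling $\rho_F$ defined by Recursion from
\[
\rho_F(\eps)=q_0,\qquad \rho_F(\Suc_d(x))=\delta(\rho_F(x),F(x),d).
\]
The formula $\A(F,\pi)$ says that the least color $c(\rho_F(x))$ that occurs
infinitely often on $\pi$ is even.
\end{enumerate}
\end{defi}

The run $\rho_F$ does not depend on a branch, which is the reason we need
deterministic automata. The next result is proved in~\S\ref{sec:det}, using
only~\S\ref{sec:branches}.

\begin{thm}[Determinization]\label{thm:det}
For each B\"uchi automaton $\B$ there is a parity automaton $\A$ such that
$\vdash\A(F,\pi)\leftrightarrow\neg\B(F,\pi)$.
\end{thm}

\begin{defi}[Normal Form]
A formula with free labelings $F:\Sigma$ (a possibly empty tuple) is
\emph{normal} if, for some alphabet $\Gamma$ and some B\"uchi automaton $\B$
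over $\Sigma\times\Gamma$, it is provably equivalent to
\[
(\exists G:\Gamma)(\forall\pi)\,\neg\B(F,G,\pi).
\]
\end{defi}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Games and Complementation}
\label{sec:games}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this Section we show that normal formulae are closed under negation. By
Theorem~\ref{thm:det}, a normal formula is provably equivalent to
\[
\Phi(F)\quad:=\quad(\exists G:\Gamma)(\forall\pi)\,\A(F,G,\pi)
\]
for some parity automaton $\A=(Q,q_0,\delta,c)$ over $\Sigma\times\Gamma$. We
fix $\A$ and $F$.

\subsection{Strategies}

We read $\Phi(F)$ as a game in which, at each node, Proponent chooses the value
of $G$ and Opponent then chooses a direction. A \emph{$P$-strategy} is a
labeling $\sigma:\Gamma^Q$, and an \emph{$O$-strategy} is a labeling
$\tau:D^{Q\times\Gamma}$. With $\rho=\rho_{F,G}$, we say that
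\begin{align*}
(G,\pi)\text{ \emph{follows} }\sigma
&\quad\text{if}\quad G(x)=\sigma(x)(\rho(x))\text{ for all }x\in\pi,\\
(G,\pi)\text{ \emph{follows} }\tau
&\quad\text{if}\quad \pi(x)=\tau(x)(\rho(x),G(x))\text{ for all }x\in\pi.
\end{align*}
The strategy $\sigma$ is \emph{winning} if $\A(F,G,\pi)$ holds for every pair
$(G,\pi)$ that follows it. The strategy $\tau$ is \emph{winning} if
$\A(F,G,\pi)$ holds for no pair that follows it.

\begin{lem}\label{lem:win}
If there is a winning $P$-strategy, then $\Phi(F)$. If there is a winning
$O$-strategy, then $\neg\Phi(F)$.
\end{lem}

\begin{proof}
Given a winning $\sigma$, define $\rho$ by Recursion from $\rho(\eps)=q_0$ and
\[
\rho(\Suc_d(x))=\delta\big(\rho(x),F(x),\sigma(x)(\rho(x)),d\big),
\]
and put $G(x):=\sigma(x)(\rho(x))$. Then $\rho=\rho_{F,G}$, so $(G,\pi)$
follows $\sigma$ for every $\pi$. Thus $G$ witnesses $\Phi(F)$.

Given a winning $\tau$ and any $G$, put
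$\pi(x):=\tau(x)(\rho_{F,G}(x),G(x))$. Then $(G,\pi)$ follows $\tau$, so
$\A(F,G,\pi)$ fails.
\end{proof}

The next lemma contains our only use of $\PosDet$.

\begin{lem}\label{lem:posdet}
There is a winning $P$-strategy or a winning $O$-strategy.
\end{lem}

\begin{proof}
Let $P$ and $O$ be disjoint copies of $Q$ and $Q\times\Gamma$. Consider the
game with edges
\[
(x,q)\ \to\ (x,(q,b))\ \to\ \big(\Suc_d(x),\,\delta(q,F(x),b,d)\big)
\qquad(b\in\Gamma,\ d\in D),
\]
in which $(x,q)$ and $(x,(q,b))$ have color $c(q)$. Its strategies, in the
sense of~\S\ref{sec:posdet}, amount to our $P$- and $O$-strategies. Take the
strategy that $\PosDet$ provides at $v_0=(\eps,q_0)$, and let $(G,\pi)$ follow
it. With $\rho=\rho_{F,G}$, put
\[
U:=\big\{(x,\rho(x)),\ (x,(\rho(x),G(x)))\ :\ x\in\pi\big\}.
\]
It suffices to show that $U$ is a play of the strategy from $v_0$, and that $U$
satisfies the parity condition exactly when $\A(F,G,\pi)$ holds.

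Let $(x,k)\prec(y,\ell)$ mean that either $x<y$, or $x=y$, $k\in P$ and
$\ell\in O$. This is a strict partial order containing all edges. Each set
$\{u:u\preceq v\}$ is therefore closed under predecessors, so $u\to^*v$ implies
$u\preceq v$. By Lemma~\ref{lem:branch}, $U$ is linearly ordered by $\prec$,
with least element $v_0$. Each element of $U$ is joined to the next one by an
edge that the strategy keeps. The relation $\to^*$ is reflexive and transitive
and contains $\to$, directly from its definition. So induction along $\pi$
shows that $u\preceq v$ implies $u\to^*v$ for $u,v\in U$.

Hence $\to^+$ coincides with $\prec$ on $U$, both in the game and in its
restriction by the strategy. It follows that $U$ is a play. Its parity
condition says that, for some even $m$, the color $c(\rho(x))$ is infinitely
often $m$ and eventually at least $m$ on $\pi$. By (P), this is $\A(F,G,\pi)$.
\end{proof}

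\subsection{Complementation}

\begin{thm}\label{thm:neg}
The negation of a normal formula is normal.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:win} and~\ref{lem:posdet}, $\neg\Phi(F)$ holds if and only
if some $O$-strategy is winning. So it is equivalent to
$(\exists\tau)(\forall\pi)\,\neg\B'(F,\tau,\pi)$, provided that the B\"uchi
automaton $\B'$ satisfies
\begin{equation}\label{eq:neg}
\B'(F,\tau,\pi)\ \leftrightarrow\
(\exists G:\Gamma)\big[(G,\pi)\text{ follows }\tau\ \wedge\ \A(F,G,\pi)\big].
\end{equation}
The states of $\B'$ are the pairs $(q,m)$, where $q\in Q$ and $m$ is either an
even color or a symbol~$*$. The state $(q_0,*)$ is initial, and $(q,m)$ is
accepting if $m=c(q)$. There is a transition from $(q,m)$ to $(q',m')$ on the
letter $(a,t,d)\in\Sigma\times D^{Q\times\Gamma}\times D$ when both of the
following hold:
\begin{itemize}
\item for some $b\in\Gamma$, we have $d=t(q,b)$ and $q'=\delta(q,a,b,d)$;
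\item $m\in\{*,m'\}$, and either $m'=*$ or $c(q')\ge m'$.
\end{itemize}

Given an accepting run of $\B'$, use (L) to choose a witness $b=G(x)$ at each
$x\in\pi$. By induction along $\pi$, the first component of the run agrees with
$\rho_{F,G}$, so $(G,\pi)$ follows $\tau$. The second component is eventually
an even constant $m$, and $m$ is the least color occurring infinitely often.
Conversely, given $G$ as in~\eqref{eq:neg}, let $m$ be that least color, and
choose $z\in\pi$ above which no smaller color occurs on $\pi$. Pairing
$\rho_{F,G}$ with $*$ up to $z$, and with $m$ afterwards, gives an accepting
run of $\B'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completeness}
\label{sec:compl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove the theorem of Das and Riba.

\begin{thm}[Main Theorem]\label{thm:main}
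For every non-empty finite set $D$ of directions and every closed formula
$\varphi$ of $\FSO$,
\[
\FSO+\PosDet\vdash\varphi\qquad\text{or}\qquad\FSO+\PosDet\vdash\neg\varphi.
\]
The same holds with $\MSO$ in place of $\FSO$.
\end{thm}

The theorem follows at once from Propositions~\ref{prop:normal}
and~\ref{prop:decide} below.

\subsection{From Formulae to Normal Forms}

\begin{prop}\label{prop:normal}
Every closed formula is normal.
\end{prop}

\begin{proof}
Normal formulae are closed under negation by Theorem~\ref{thm:neg}. They are
closed under existential quantification over labelings, since the quantified
labeling can be made part of $G$. They are closed under conjunction: pair the
two witnesses and take the disjoint union of the two automata, each of which
ignores the components it does not need.

For sets $X,Y$ and a labeling $F$, consider the formulae
\begin{equation}\label{eq:atoms}
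(\exists x\in X)\,F(x)=a,\qquad
(\exists x\in X)(\exists y\in Y)\,x\le y,\qquad
(\exists x\in X)\,\Suc_d(x)\in Y.
\end{equation}
By Lemma~\ref{lem:branch}, each of them holds if and only if it has witnesses
on a single branch. So each is equivalent to $(\exists\pi)\,\B(\dots,\pi)$,
where $\B$ guesses the one or two witnesses, checks the letters read there, and
then enters an accepting sink. These formulae are thus negations of normal
formulae (with $\Gamma$ a singleton), and hence normal. The statement ``$X$ is
a singleton'' is then normal too, since by (L) it is equivalent to
\[
(\exists x\in X)\,X(x)=1\ \wedge\
\neg(\exists Y)\big[(\exists x\in X)\,Y(x)=0\ \wedge\ (\exists x\in X)\,Y(x)=1\big].
\]

Now let $\varphi$ be closed. By Lemma~\ref{lem:basic} we may assume it is
basic. The root and the relations $=$ and $<$ are definable from $\le$. So,
after naming subterms by new variables, we may assume that the atoms of
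$\varphi$ have the forms $F(x)=a$, $x\le y$ and $y=\Suc_d(x)$. Replace node
variables by set variables ranging over singletons, and replace these atoms by
the corresponding formulae of~\eqref{eq:atoms}. Every node has a singleton by
(L), so the result is provably equivalent to $\varphi$. It is normal by the
closure properties above.
\end{proof}

\subsection{Games on Finite Graphs}

We use the following classical result outside the theory.

\begin{thm}[\cite{EJ91,Mos91}]\label{thm:finite}
Consider a finite directed graph without dead ends, whose vertices are colored
by natural numbers and divided between Proponent and Opponent. The owner of the
current vertex chooses the next one, and Proponent wins if the least color seen
infinitely often is even. From each vertex, one of the players has a winning
strategy whose choices depend only on the current vertex.
\end{thm}

\begin{prop}\label{prop:decide}
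Every closed normal formula is provable or refutable.
\end{prop}

\begin{proof}
Write the formula as $\Phi=(\exists G:\Gamma)(\forall\pi)\,\A(G,\pi)$, as
in~\S\ref{sec:games} but without $F$. Apply Theorem~\ref{thm:finite} at $q_0$
to the graph with edges
\[
q\ \to\ (q,b)\ \to\ \delta(q,b,d)\qquad(b\in\Gamma,\ d\in D),
\]
where $q$ belongs to Proponent, $(q,b)$ belongs to Opponent, and both have
color $c(q)$. We obtain a winning strategy $s\in\Gamma^Q$ or
$t\in D^{Q\times\Gamma}$. Let $H$ be the graph on $Q$ whose edges are
$q\to\delta(q,s(q),d)$ for $d\in D$ in the first case, and
$q\to\delta(q,b,t(q,b))$ for $b\in\Gamma$ in the second. A closed walk of $H$
reachable from $q_0$ can be repeated forever. Its least color is therefore even
in the first case and odd in the second.

We now show inside the theory that the constant labeling with value $s$
(respectively $t$) is a winning strategy. Lemma~\ref{lem:win} then gives
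$\vdash\Phi$ (respectively $\vdash\neg\Phi$).

Let $(G,\pi)$ follow this labeling, and let $\rho=\rho_G$. For $x\in\pi$ there
is an edge $\rho(x)\to\rho(x^+)$ in $H$, so by induction $\rho(x)$ belongs to
the set of states reachable from $q_0$. Let $m$ be the least color occurring
infinitely often on $\pi$. By (P), there are a state $q$ of color $m$ and nodes
$x<y$ on $\pi$ such that $\rho(x)=\rho(y)=q$ and no color smaller than $m$
occurs on $\pi$ above $x$.

Let $C_q$ be the set of states reachable from $q$ in $H$ by a non-empty walk
with all colors at least $c(q)$. This is a fixed finite set, computed outside
the theory. Induction along $\pi$ gives $\rho(z)\in C_q$ for all $z>x$ on
$\pi$. Taking $z=y$ gives $q\in C_q$. So $q$ lies on a reachable closed walk
with least color $m$, and $m$ has the required parity.
\end{proof}

\begin{cor}
A closed formula is provable if and only if it is true in the full $D$-ary
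tree. In particular, the $\MSO$ theory of that tree is decidable.
\end{cor}

\begin{proof}
The axioms are true in the full tree. For $\PosDet$, this is because
Theorem~\ref{thm:finite} also holds for infinite graphs with finitely many
colors~\cite{EJ91,Mos91,Zie98}. Theorem~\ref{thm:main} now gives the
equivalence. To decide $\varphi$, enumerate the proofs of $\MSO+\PosDet$ until
$\varphi$ or $\neg\varphi$ appears.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Determinization Theorem}
\label{sec:det}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to prove Theorem~\ref{thm:det}. We first replace the runs of $\B$ by
\emph{threads}, which are deterministic once started~\cite{CY95}. We then keep
all threads in one ordered list~\cite{EKRS17}.

Fix $\B=(Z,I,\Delta,Z_f)$, a labeling $F$ and a branch $\pi$. In this Section
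all nodes lie on $\pi$, and $a_x$ is the letter $(F(x),\pi(x))$. For
$R\subseteq Z$ and a letter $a$, let $Ra$ be the set of targets of the
$a$-transitions that start in $R$. Define the sets of reachable states by
$W(\eps):=I$ and $W(x^+):=W(x)a_x$.

\subsection{K\"onig's Lemma for Bounded Width}

\begin{lem}\label{lem:konig}
Let $R(x)\subseteq Z$ and $E(x)\subseteq R(x)\times R(x^+)$ be definable.
Suppose that each $R(x)$ is non-empty and that each element of $R(x^+)$ has an
$E(x)$-predecessor. Then there is $\rho:Z$ such that
$(\rho(x),\rho(x^+))\in E(x)$ for all $x$.
\end{lem}

\begin{proof}
For $C\subseteq R(x)$, Recursion defines the successive images of $C$ under $E$
at the nodes $y\ge x$. Call $C$ \emph{live at $x$} if none of them is empty.
The set $R(\eps)$ is live at $\eps$, since its images are the sets $R(y)$. The
image under $E(x)$ of a set live at $x$ is live at $x^+$. Images commute with
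finite unions and an empty image stays empty, so by (P) every live set contains
a live singleton.

Fix an order on $Z$. Let $\rho(\eps)$ be the first state of $R(\eps)$ whose
singleton is live at $\eps$. By Recursion, let $\rho(x^+)$ be the first
$E(x)$-successor of $\rho(x)$ whose singleton is live at $x^+$, or a default
state if there is none. By induction, $\{\rho(x)\}$ is always live and the
default is never used.
\end{proof}

\subsection{Threads}

A \emph{pair} is $(R,U)$ with $U\subseteq R\subseteq Z$. To \emph{update} it by
a letter $a$, compute
\[
V:=Ua\cup(Ra\cap Z_f).
\]
If $V=Ra\ne\emptyset$, then the pair \emph{flashes} and becomes
$(Ra,\emptyset)$. Otherwise it becomes $(Ra,V)$. A \emph{thread from $z$} is a
sequence of pairs $(R(x),U(x))_{x\ge z}$, with $R(z)\subseteq W(z)$, in which
the pair at $x^+$ is the update by $a_x$ of the pair at $x$. It is determined
by its first pair through Recursion, and it satisfies $R(x)\subseteq W(x)$ for
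all $x\ge z$. We write $V(x)$ for the set $V$ computed in the update at $x$.

\begin{lem}\label{lem:thread}
$\B(F,\pi)$ holds if and only if some thread flashes infinitely often.
\end{lem}

\begin{proof}
Let $\rho$ be an accepting run. For $y\ge x$, define $R_x(y)$ by
$R_x(x):=\{\rho(x)\}$ and $R_x(y^+):=R_x(y)a_y$. By induction,
$\rho(y)\in R_x(y)\subseteq W(y)$. Let $k\le|Z|$ be least such that, for some
$z$, we have $|R_z(y)|\le k$ infinitely often, and fix such a $z$. Consider the
thread from $z$ that starts with $(\{\rho(z)\},\emptyset)$. Its first component
is $R_z$.

Suppose that this thread eventually stops flashing. Choose $x>z$ with
$\rho(x)\in Z_f$, so late that neither the update leading to $x$ nor any later
one flashes. Then $\rho(x)\in U(x)$, and by induction
\[
R_x(y)\subseteq U(y)\subsetneq R_z(y)\qquad\text{for all }y\ge x.
\]
The second inclusion is strict because $R_z(y)\ne\emptyset$ and there is no
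flash. So $|R_x(y)|\le k-1$ infinitely often, which contradicts the choice of
$k$.

Conversely, let a thread from $z$ flash infinitely often. Its sets $R(x)$ are
non-empty, since an empty set stays empty and never flashes. Extend $R$ by
$R(x):=W(x)$ for $x<z$; these sets are non-empty too, because $W(z)$ is. Let
$E(x)$ consist of the $(s,t)\in R(x)\times R(x^+)$ such that
$(s,a_x,t)\in\Delta$ and
\begin{equation}\label{eq:edge}
\text{if $x\ge z$ and $t\in V(x)\setminus Z_f$, then $s\in U(x)$.}
\end{equation}
Every $t\in R(x^+)$ has an $E(x)$-predecessor, because
$R(x^+)\subseteq R(x)a_x$ and, for $x\ge z$,
$V(x)\setminus Z_f\subseteq U(x)a_x$. Lemma~\ref{lem:konig} gives a labeling
$\rho$, which is a run of $\B$ since $R(\eps)\subseteq I$.

Suppose that $\rho$ is not accepting. Choose a flash at some $x\ge z$ above
which $\rho$ avoids $Z_f$. Then $\rho(x^+)\notin U(x^+)=\emptyset$. If $y>x$
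and $\rho(y)\notin U(y)$, then~\eqref{eq:edge} gives
$\rho(y^+)\in R(y^+)\setminus V(y)$. So there is no flash at $y$, and
$\rho(y^+)\notin U(y^+)$. By induction the thread never flashes again, a
contradiction.
\end{proof}

\subsection{The Parity Automaton}

Let $N=3^{|Z|}$ be the number of pairs. A state of $\A$ is a triple $(W,L,m)$.
Here $W\subseteq Z$, the list $L$ enumerates without repetition all pairs
$(R,U)$ with $R\subseteq W$, and $m\in\{2,\dots,2N+2\}$ is the color of the
state. The initial state is any triple with $W=I$. On reading a letter $a$, the
automaton replaces $W$ by $Wa$ and does the following.
\begin{enumerate}
\item It updates every entry of $L$ by $a$.
\item It deletes each entry that is now equal to an earlier one.
\item It appends the missing pairs $(R,U)$ with $R\subseteq Wa$, in a fixed
order.
\end{enumerate}
With the entries numbered from $1$ as in the old list, the new color is the
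least element of
\[
\{2i:\text{entry $i$ is deleted}\}\ \cup\
\{2i+1:\text{entry $i$ flashes}\}\ \cup\ \{2N+2\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The first component of the run of $\A$ at $x$ is $W(x)$. Let $m$ be the least
color occurring infinitely often. By Lemma~\ref{lem:thread}, it suffices to
show that $m$ is odd if and only if some thread flashes infinitely often.

Suppose that a thread flashes infinitely often. Its current pair always occurs
in the current list. Its index there never increases, and it decreases whenever
that entry or an earlier one is deleted. Let $i$ be the least index it attains.
From the node where $i$ is attained, no entry $j\le i$ is ever deleted, so the
colors $2,4,\dots,2i$ eventually do not occur. Every later flash of the thread
produces a color at most $2i+1$. By (P) we get $m\le 2i+1$, so $m$ is odd.

Conversely, let $m=2i+1$. Choose $z$ such that the step at $z$ produces the
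color $m$ and no later step produces a smaller one. The list at $z$ has an
$i$th entry, and from $z$ on no entry $j\le i$ is deleted. The $i$th entries
therefore form a thread from $z$. It flashes each time the color $m$ is
produced.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have derived the completeness of $\FSO+\PosDet$ and of $\MSO+\PosDet$, for
every non-empty finite set of directions, from one determinization construction
and one game. The scheme $\PosDet$ enters only through Lemma~\ref{lem:posdet}.
Das and Riba ask whether it is independent of the other axioms. We do not
settle this, but the proof shows that $\PosDet$ is redundant exactly when
Lemma~\ref{lem:posdet} can be proved without it for every parity automaton.

\end{document}
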